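\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Mbar}{\overline{\mathrm{M}}}
\newcommand{\Dwt}{\Delta_{\mathrm{wt}}}
\newcommand{\Dunb}{D_{\mathrm{unb}}}
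\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\slope}{slope}

\keywords{moduli space, rational curves, Grassmannian, effective cone, volume}
\subjclass[2020]{14H10, 14E30, 14M15, 14C20.}

\begin{document}

\title[The slope of the space of rational curves in a Grassmannian]{The slope of the moduli space of rational curves in a Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to an absolute constant, the slope of the effective cone of Kontsevich's space of degree $d$ rational curves in $\Gr(k,n)$. It has order $\min(k,n-k)$, however large $d$ is. For fixed $k$ and $d$ divisible by $k$, we also show that the whole effective cone converges to the stable cone of Coskun and Starr as $n\to\infty$, uniformly in $d$. The divisors come from an analogue of the Lov\'asz local lemma for volumes of line bundles.
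\end{abstract}

\maketitle

\section{Introduction and results}\label{sec:intro}

\subsection{Effective divisors on spaces of rational curves}

Let $V$ be a vector space of dimension $k+q$ and let $\bM:=\Mbar_{0,0}(\Gr(k,V),d)$. Mori's program for $\bM$ asks for the effective cone, its chamber decomposition, and the associated birational models. Much is known in low degree. Chen and Coskun found the stable base locus decomposition for $d\le 3$ (\cite{CC10}), and Chung and Moon described every model of the space of conics in the Grassmannian of lines (\cite{CM17}). For quartics in projective space, see \cite{CC11, Mas26}.

In higher degree the first step is already difficult. The effective cone was computed in the \emph{stable range} $q\ge d$ by Coskun, Harris and Starr for $k=1$ (\cite{CHS08}), and by Coskun and Starr in general (\cite{CS06}). For a given Grassmannian, this range contains only finitely many degrees. Jow computed the effective cone of the corresponding Quot scheme in all degrees (\cite{Jow11}). However, the Quot scheme has Picard number at most two, whereas $\bM$ has $\lfloor d/2\rfloor$ boundary divisors $\Delta_i$. The remaining problem is to find how negative the boundary coefficients of an effective divisor can be.

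As for $\Mbar_g$, this is measured by a slope. Let $H$ be the divisor of curves meeting a codimension two linear section of the Grassmannian, and let $\Dwt=\sum_i\frac{i(d-i)}{d}\Delta_i$. Set
\[
	\slope(\bM):=\sup\{c\;|\;H-c\Dwt \mbox{ is pseudoeffective}\}.
\]
For $k=1$, the slope in the stable range is $d/(d+1)$. For plane curves, the classical divisors of curves with a triple point or with a node on a fixed line give lower bounds of order only $1/d$ (\cite[Theorem 1.1]{CC11}).

\subsection{Main results}

Replacing $V$ by its dual, we may assume that $k\le q$. Throughout the paper,
\[
	1\le k\le q,\qquad q\ge 2,\qquad d>k,\qquad d\ge 5.
\]
Our main result gives the order of the slope for all Grassmannians and all these degrees at once.

\begin{theorem}\label{thm:slope}
We have $10^{-13}\,k\le \slope(\bM)\le k$.
\end{theorem}

When $q$ is large compared with $k$, we obtain asymptotically exact statements. In the stable range the effective cone is spanned by the $\Delta_i$ and two classes $\Dunb$ and $D_{\deg}$. Let $T$ be the divisor of curves tangent to a hyperplane section (see Definition \ref{def:classes} for all of these classes), and put
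\[
	\tau_q:=\max\left\{10^{-6},\ \frac12-2\sqrt{\frac{\log q}{q}}\right\}.
\]

\begin{theorem}\label{thm:cone}
\begin{enumerate}
\item The class $H_{\sigma_2}-\tau_qT=D_{\deg}+(\frac12-\tau_q)T$ is pseudoeffective.
\item If $k$ divides $d$, then
\[
	\big\langle D_{\deg}+(\tfrac12-\tau_q)T,\ \Dunb,\ \Delta_i\big\rangle
	\subset\overline{\Eff}(\bM)\subset
	\big\langle D_{\deg},\ \Dunb,\ \Delta_i\big\rangle,
\]
where $\Dunb$ is omitted if $k=1$.
\item We have
\[
	\slope(\bM)\ge\frac{2\tau_q\,k}{1+(1-2\tau_q)k+3k/d}.
\]
\end{enumerate}
\end{theorem}

The error $\frac12-\tau_q$ does not depend on $d$. Thus the cone of Coskun and Starr is nearly correct in degrees arbitrarily far beyond the stable range. For fixed $k$, the slope tends to $k$ as $q$ and $d$ tend to infinity in any manner. For Grassmannians of lines the limit is $2$. We do not determine the exact cone for a fixed $q<d$, and we have not optimized the constants.

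The divisors are not explicit. We mark $\nu$ points on the curve and attach to each a \emph{label} in a smaller Grassmannian $X$, which is read off from the map. When two marked points collide, so do their labels. We therefore look for sections on $\Mbar_{0,\nu}\times X^\nu$ that vanish to high order wherever two points and their labels coincide.

Producing divisors on a moduli space by counting conditions goes back to Tai (\cite{Tai82}). Bakker and Grushevsky recently used this method in finding the order of the slope of $\Mbar_g$ (\cite{BG26}). In our situation there are $\binom{\nu}{2}$ conditions, each costing a fraction of order $1/\nu$ of the sections, so adding up the costs fails for large $\nu$. The Lov\'asz local lemma (\cite{EL75}, and \cite{AKS12} for subspaces) overcomes this kind of difficulty under an independence hypothesis, which is not available here. Theorem \ref{thm:local} uses the log-concavity and differentiability of the volume instead.

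Two other devices are borrowed. Marking a stable map along a hyperplane section is used in \cite{CHS09}, and the use of Bogomolov's inequality to obtain slope inequalities follows Moriwaki (\cite{Mor98}).

\subsection{Application to characteristic numbers}

Consider a one-parameter family of rational plane curves that contains a general curve of degree $d$. The proof of Theorem \ref{thm:cone} shows that the number of members tangent to a line is at most a constant times the number through a point. For a pencil of smooth curves, this ratio is $2d-2$. In Theorem \ref{thm:target} we prove such a bound for sufficiently free rational curves on any smooth projective variety of dimension at least two.

\subsection{Structure of paper}

Section \ref{sec:classes} recalls the divisor classes and proves the upper bound in Theorem \ref{thm:slope}. Section \ref{sec:labelled} contains the local lemma. To obtain the factor $k$ in the lower bound, we need about $d/k$ evenly distributed marked points, up to a constant factor, instead of a hyperplane section. These are constructed in Section \ref{sec:modification}. We prove the main theorems in Section \ref{sec:proof} and treat other targets in Section \ref{sec:application}.

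\subsection{Notation}

The ground field is $\CC$, and $\PP V$ parametrizes lines in $V$. The universal subbundle and quotient bundle on a Grassmannian are $\cS$ and $\cQ$. We put $\sigma_1=c_1(\cQ)$, $\sigma_2=c_2(\cQ)$ and $\sigma_{1,1}=c_2(\cS)$. A bundle on $\PP^1$ is \emph{balanced} if the degrees of its summands differ by at most one. The relative dualizing sheaf of a family of curves is $\omega$. We often write line bundles additively.

\section{Divisor classes and test families}\label{sec:classes}

In this section we reduce the problem to inequalities on surfaces. Recall that $\bM$ is an irreducible $\QQ$-factorial projective variety. For a general $f\in\bM$, both $f^*\cS$ and $f^*\cQ$ are balanced.

\begin{definition}\label{def:classes}
Let $\pi$ be the universal curve over $\bM$, let $f$ be the universal map, and let $L=f^*\sigma_1$.
\begin{enumerate}
\item For $1\le i\le d/2$, let $\Delta_i$ be the divisor whose general point has two components, of degrees $i$ and $d-i$.
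\item Let $H_{\sigma_2}=\pi_*f^*\sigma_2$ and $H_{\sigma_{1,1}}=\pi_*f^*\sigma_{1,1}$. These classes are nef, and their sum is $H=\pi_*(L^2)$.
\item Let $T=\pi_*(L\cdot(L+\omega))=\frac{d-1}{d}H+\Dwt$. This class is also nef.
\item Let $D_{\deg}=c_1(\pi_*f^*\cS^*)$. By the Grothendieck--Riemann--Roch theorem, $D_{\deg}=H_{\sigma_2}-\frac12T$.
\item If $k\ge2$ divides $d$, let $\Dunb$ be the closure of the locus of maps from $\PP^1$ for which $f^*\cS$ is not balanced.
\end{enumerate}
\end{definition}

For fixed $k$ and $d$, the classes in (1) and (2) identify the N\'eron--Severi spaces for different $q$. This identification is compatible with restriction to a smaller Grassmannian. We quote the stable cone in the case that we need.

\begin{theorem}[\cite{CHS08, CS06}]\label{thm:stable}
The cone $\Eff(\bM)$ increases with $q$. If $q\ge d$ and $k$ divides $d$, it is spanned by $D_{\deg}$, the $\Delta_i$ and, when $k\ge 2$, $\Dunb$.
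\end{theorem}

\begin{definition}
\begin{enumerate}
\item A \emph{polarized family} consists of a morphism $\pi:\Sigma\to B$ and a nef line bundle $L$ of degree $d$ on the fibers. Here $\Sigma$ is a smooth projective surface, $B$ is a smooth projective curve, and the fibers are nodal curves of genus zero. The class of a fiber is $F$.
\item A node $e$ divides its fiber into two sides. Let $I_e$ be a side with $i_e:=L\cdot I_e\le d/2$. Let $\delta$ be the number of nodes, and let $w=\sum_e i_e(d-i_e)/d$.
\item A \emph{test family} is a polarized family with a morphism $f:\Sigma\to\Gr(k,V)$ such that $L=f^*\sigma_1$.
\end{enumerate}
\end{definition}

A test family induces a map $B\to\bM$, and
\[
	H\cdot B=L^2,\qquad H_{\sigma_2}\cdot B=c_2(f^*\cQ),\qquad \Dwt\cdot B=w.
\]
On any polarized family, $I_e^2=-1$ and $I_e\cdot I_{e'}=0$ for $e\ne e'$. The classes $I_e$ and $F$ span $F^\perp$. Hence
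\begin{equation}\label{eqn:hodge}
	R\cdot R'=-\sum_e(R\cdot I_e)(R'\cdot I_e)\qquad\mbox{if }R\cdot F=R'\cdot F=0.
\end{equation}
Take $R=R'=\omega+\frac2dL$. Since $\omega\cdot I_e=-1$ and $\omega^2=-\delta$, we obtain
\begin{equation}\label{eqn:Lomega}
	L\cdot\omega=w-L^2/d.
\end{equation}

\begin{lemma}\label{lem:BDPP}
Let $\bM^\circ\subset\bM$ be a dense open set. If a divisor class $D$ satisfies $D\cdot B\ge0$ for every test family meeting $\bM^\circ$, then $D$ is pseudoeffective.
\end{lemma}

\begin{proof}
By \cite[Theorem 0.2]{BDPP}, applied on a resolution, it suffices to check $D$ on the general member of a covering family of curves. Such a curve meets $\bM^\circ$ and the locus of smooth domains. After a finite base change it carries a family of stable maps, whose minimal resolution is a test family.
\end{proof}

The upper bound comes from a variant of the moving curves in \cite{CHS08, CS06}.

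\begin{proposition}\label{prop:upper}
We have $\slope(\bM)\le k$.
\end{proposition}

\begin{proof}
Write $x=d/k=a+\vartheta$, where $a\ge1$ is an integer and $0\le\vartheta<1$. Choose $a_1,\dots,a_k\in\{a,a+1\}$ with sum $d$. Let $\Sigma\to B=\PP^1$ be the blow-up of $\PP^1\times\PP^1$ at $\delta=(a+1)(a+2)$ general points, with total exceptional divisor $E$. Put
\[
	L_u=\cO\big(a_u,\ \delta/(a_u+1)\big)(-E),
\]
where $a_u$ is the degree on the fibers.

If the points are distributed equally among $a_u+1$ horizontal lines and lie in distinct fibers, Lagrange interpolation shows that $\pi_*L_u$ is trivial. So it is trivial for general points. Since $L_u$ has degrees $(a_u-1,1)$ on the singular fibers, it is globally generated. Moreover $\rH^0(\Sigma,L_u)\cong\rH^0(F,L_u)$.

Because $q\ge2$, a general map $V^*\otimes\cO_\Sigma\to\bigoplus L_u$ is surjective. The resulting test families pass through a general point of $\bM$, so they are nonnegative on $\overline{\Eff}(\bM)$. Their intersection numbers are
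\[
	H\cdot B=2d\sum_u\frac{\delta}{a_u+1}-\delta k^2
	=\frac{k^2}{x+1}\big(\delta(x-1)+2x\vartheta(1-\vartheta)\big)
\]
and $\Dwt\cdot B=\delta k(x-1)/x>0$. Thus $H\cdot B\le k\,\Dwt\cdot B$ is equivalent to $2x^2\vartheta(1-\vartheta)\le\delta(x-1)$. If $a=1$, the left side is at most $4\vartheta$ and the right side is $6\vartheta$. If $a\ge2$, the left side is at most $x^2/2\le\delta$, and $x-1\ge1$.
\end{proof}

\section{Moduli space of labelled points}\label{sec:labelled}

In this section $X=\Gr(h,h+r)$ with $1\le h\le r$, and $m=hr$ is its dimension.

\subsection{Vanishing along the diagonal}

For a real number $s$, let
\[
	\rho(s):=\lim_{p\to\infty}\frac{1}{h^0(\cO_X(p))^2}
	\sum_{0\le l\le ps}h^0\big(X,\Sym^l\Omega_X\otimes\cO_X(2p)\big).
\]
This measures the cost of requiring a section of $\cO(p,p)$ on $X\times X$ to vanish to order $ps$ along the diagonal.

\begin{lemma}\label{lem:rho}
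The limit exists. The function $\rho$ is continuous and nondecreasing, and it vanishes for $s\le0$. Furthermore:
\begin{enumerate}
\item If $h=1$, then $\rho(s)=(s(2-s))^r$ for $0\le s\le1$.
\item For $0<\eta<1$, we have $\rho((1-\eta)h)\le2^{h^2}\exp\big(-\frac12(r-h+1)h\eta^2\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Cauchy's formula, $\Sym^l\Omega_X=\bigoplus\mathbb{S}_\mu\cS\otimes\mathbb{S}_\mu\cQ^*$, where $\mu$ runs over the partitions of $l$ with at most $h$ parts. By the Borel--Weil theorem, the twist of such a summand by $\cO_X(2p)$ has sections exactly when $\mu_1\le p$. In that case its sections form the irreducible representation of highest weight
\[
	(2p-\mu_h,\dots,2p-\mu_1,\mu_1,\dots,\mu_h,0,\dots,0).
\]
By the Littlewood--Richardson rule, the direct sum of all these representations is $\rH^0(\cO_X(p))^{\otimes2}$.

Put $x_a=1-\mu_a/p$. The leading term of Weyl's dimension formula is proportional to
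\[
	\prod_{a<a'}(x_a^2-x_{a'}^2)^2\prod_ax_a(1-x_a^2)^{r-h}.
\]
Let $y_a=x_a^2$ and $b=r-h+1$. Passing to Riemann sums, we see that $\rho(s)$ is the probability that $\sum(1-\sqrt{y_a})\le s$, for the density
\[
	J(b)^{-1}\prod_{a<a'}(y_a-y_{a'})^2\prod_a(1-y_a)^{b-1}\qquad\mbox{on }[0,1]^h.
\]
This proves everything except (2).

By Selberg's integral, the normalizing factor is $J(b)=c_h\prod_{a,a'=0}^{h-1}(b+a+a')^{-1}$ for all real $b>0$, with $c_h$ independent of $b$. So $J(b/2)\le2^{h^2}J(b)$. If $\sum\sqrt{y_a}\ge\eta h$, then $\sum y_a\ge\eta^2h$, and hence $\prod(1-y_a)^{b/2}\le\exp(-bh\eta^2/2)$. The probability of this event is therefore at most $\exp(-bh\eta^2/2)J(b/2)/J(b)$.
\end{proof}

\subsection{A local lemma for volumes}

\begin{definition}
Let $\nu\ge5$.
\begin{enumerate}
\item Let $\bW:=\Mbar_{0,\nu}\times X^\nu$. We call the coordinate $a_j\in X$ the \emph{label} of the $j$-th point, and we write $L_j=a_j^*\cO_X(1)$.
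\item Let $\psi_j$ be the $j$-th cotangent line class and let $\psi=\sum\psi_j$. Let $\delta_{ij}$ be the boundary divisor of $\Mbar_{0,\nu}$ on which a node separates $\{i,j\}$ from the other points.
\item Let $\bZ_{ij}\subset\bW$ be the smooth subvariety $\delta_{ij}\cap\{a_i=a_j\}$.
\item A pair $(\varepsilon,s)$ of positive rational numbers is \emph{admissible} for $X$ if
\begin{equation}\label{eqn:admissible}
	\frac{2s}{\varepsilon}\sum_{c=0}^{\infty}\rho(s-c\varepsilon)\exp\Big(2+\frac{3c}{2}\Big)<1.
\end{equation}
\end{enumerate}
\end{definition}

The sum in \eqref{eqn:admissible} has finitely many nonzero terms, and the condition does not involve $\nu$.

\begin{theorem}\label{thm:local}
Let $(\varepsilon,s)$ be admissible. For every $\nu\ge5$, there are an integer $p>0$ and a nonzero section $\Theta$ of $p(\varepsilon\psi+\sum L_j)$ on $\bW$ with multiplicity at least $ps$ along every $\bZ_{ij}$.
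\end{theorem}

We use the following properties of the volume of real divisor classes on a smooth projective variety. It is continuous, homogeneous of degree equal to the dimension, and positive exactly on the big cone. Its logarithm is concave on the big cone (\cite[Section 2.2.C, Theorem 11.4.9]{Laz04}). It is of class $C^1$ on the big cone (\cite[Theorem A]{BFJ09}; see also \cite{LM09}).

\begin{proof}
The class $A=\varepsilon\psi+\sum L_j$ is big. Let $\bY\to\bW$ be an $S_\nu$-equivariant birational morphism from a smooth projective variety that dominates the blow-up of each $\bZ_{ij}$. Let $E_{ij}\subset\bY$ be the strict transform of the exceptional divisor of that blow-up, and put
\[
	D_t=A-t\sum_{i<j}E_{ij}.
\]
Sections of $pD_t$ are the sections of $pA$ with multiplicity at least $pt$ along all $\bZ_{ij}$. We will show that $D_s$ is big.

The set $I$ of $t\in[0,s]$ for which $D_t$ is big is an interval containing $0$, and it is open in $[0,s]$. For $t\in I$, let $\Lambda_t$ be the differential of $\log\vol$ at $D_t$. This is an $S_\nu$-invariant linear form which depends continuously on $t$ and is nonnegative on effective classes. Homogeneity and concavity give
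\begin{equation}\label{eqn:tangent}
	\Lambda_t(D_t)=\nu-3+m\nu,\qquad
	\vol(D_t+D)\le\vol(D_t)\exp\Lambda_t(D)
\end{equation}
for every effective class $D$. Put $\xi(t)=(\nu-1)\Lambda_t(E_{12})$. Our aim is to bound $\xi$ independently of $\nu$.

In Steps 1 and 2, the numbers $t\in I$ and $0<\eta<1$ are rational and $p$ is sufficiently divisible. The resulting inequalities \eqref{eqn:psi} and \eqref{eqn:xi} extend to all $t\in I$ by continuity.

\textsf{Step 1.} We bound $\Lambda_t(\psi_1)$.

Write $\rH^0(\bW,pA)=R\otimes R'$, where $R=\rH^0(\cO_X(p))$ corresponds to the first label. Give $R$ an $\mathrm{SU}(h+r)$-invariant Hermitian metric and $R'$ any Hermitian metric. Let $K\subset R$ be the space of multiples of a fixed nonzero section of $\cO_X(p\eta)$. A nonzero section in the variable $a_1$ does not vanish identically on any $\bZ_{ij}$. So for every $g\in\mathrm{SU}(h+r)$,
\[
	h^0(pD_t-p\eta L_1)=\dim\big(\rH^0(pD_t)\cap(gK\otimes R')\big).
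\]
The dimension of the intersection of two subspaces is at most the trace of the product of their orthogonal projections. By Schur's lemma, the average over $g$ of the projection onto $gK$ is the scalar $\dim K/\dim R$. Therefore
\[
	h^0(pD_t-p\eta L_1)\le\frac{\dim K}{\dim R}\,h^0(pD_t).
\]
Letting $p\to\infty$ gives $\vol(D_t-\eta L_1)\le(1-\eta)^m\vol(D_t)$, so $\Lambda_t(L_1)\ge m$. The first equation of \eqref{eqn:tangent} now gives
\begin{equation}\label{eqn:psi}
	\varepsilon\Lambda_t(\psi_1)\le1+t\xi(t)/2.
\end{equation}

\textsf{Step 2.} We bound $\xi(t)$ in terms of itself.

The map $\phi:\Mbar_{0,\nu}\to\Mbar_{0,\nu-1}$ forgetting the second point identifies $\delta_{12}$ with $\Mbar_{0,\nu-1}$. Thus $\bZ_{12}\cong X\times\bW'$, where $\bW'=\Mbar_{0,\nu-1}\times X^{\nu-2}$ carries the points $1,3,\dots,\nu$ and the labels $a_3,\dots,a_\nu$. In terms of classes on $X\times\bW'$, the conormal bundle of $\bZ_{12}$ is $\Omega_X\oplus\psi_1$, and
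\[
	A|_{\bZ_{12}}=\cO_X(2)+\sum_{j\ge3}(\varepsilon\psi_j+L_j).
\]
For an integer $b\ge0$, let $R_b$ be the space of sections of $b\psi_1+p\sum_{j\ge3}(\varepsilon\psi_j+L_j)$ on $\bW'$ with multiplicity at least $pt$ along $\delta_{ij}\cap\{a_i=a_j\}$ for all $3\le i<j$.

For such $i$ and $j$, the subvarieties $\bZ_{12}$ and $\bZ_{ij}$ are locally defined by disjoint subsets of a coordinate system. Hence the leading term along $\bZ_{12}$ of a section of $pD_t$ retains multiplicity at least $pt$ along $\bZ_{ij}\cap\bZ_{12}$. Filtering by the order $u$ along $\bZ_{12}$, we obtain
\begin{equation}\label{eqn:filtration}
\begin{split}
	&h^0(pD_t)-h^0(pD_t-p\eta E_{12})\\
	&\qquad\le\sum_{pt\le u<p(t+\eta)}\ \sum_{l=0}^u
	h^0\big(\Sym^l\Omega_X\otimes\cO_X(2p)\big)\dim R_{u-l}.
\end{split}
\end{equation}

Let $E'$ be the sum of the $2\nu-3$ divisors $E_{ij}$ with $\{i,j\}\cap\{1,2\}\ne\emptyset$. We claim that if $c\ge0$ is an integer and $b\le p(c+1)\varepsilon$, then
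\begin{equation}\label{eqn:free}
	p\varepsilon(\nu-3)\,h^0(\cO_X(p))^2\dim R_b\le h^0\big(p(D_t+c\varepsilon\psi_1+tE')\big).
\end{equation}
Indeed, $|\psi_2|$ embeds a general fiber of $\phi$ as a rational normal curve of degree $\nu-3$. So there is a subspace $R''\subset\rH^0(p\varepsilon\psi_2)$ of dimension $p\varepsilon(\nu-3)$ that restricts injectively to a general fiber. Multiplication of sections on $\bW$ is then injective on
\[
	R''\otimes\rH^0(pL_1)\otimes\rH^0(pL_2)\otimes\phi^*R_b.
\]
The products have multiplicity at least $pt$ along $\bZ_{ij}$ for $3\le i<j$. The classes $\psi_1$ and $\psi_j-\phi^*\psi_j=\delta_{2j}$, for $j\ne2$, are effective. So after multiplying by one more fixed section, the products become sections of $p(A+c\varepsilon\psi_1)$. This proves \eqref{eqn:free}.

For each $l$ in \eqref{eqn:filtration}, define $c\ge0$ by
\[
	p(t+\eta-(c+1)\varepsilon)<l\le p(t+\eta-c\varepsilon).
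\]
Then $u-l\le p(c+1)\varepsilon$, so \eqref{eqn:free} applies to $R_{u-l}$. There are $p\eta$ values of $u$. Letting $p\to\infty$, we find
\[
	\frac{\vol(D_t)-\vol(D_t-\eta E_{12})}{\eta}
	\le\sum_{c\ge0}\frac{\rho(t+\eta-c\varepsilon)}{\varepsilon(\nu-3)}\vol(D_t+c\varepsilon\psi_1+tE').
\]
Let $\eta\to0$ and apply \eqref{eqn:tangent} and \eqref{eqn:psi}. Since $\Lambda_t(E')\le2\xi(t)$ and $\nu-1\le2(\nu-3)$, the result is
\begin{equation}\label{eqn:xi}
	\xi(t)\le\frac2\varepsilon\sum_{c\ge0}\rho(t-c\varepsilon)
	\exp\Big(c\Big(1+\frac{t\xi(t)}2\Big)+2t\xi(t)\Big).
\end{equation}

\textsf{Step 3.} We conclude by continuity.

If $t\xi(t)\le1$, then \eqref{eqn:xi} and \eqref{eqn:admissible} give $\xi(t)<1/s$, and hence $t\xi(t)<1$. So the continuous function $t\xi(t)$ never takes the value $1$ on $I$. It vanishes at $t=0$. Therefore $t\xi(t)<1$ and $\xi(t)<1/s$ on all of $I$. Since $\frac{d}{dt}\log\vol(D_t)=-\nu\xi(t)/2$, we have
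\[
	\vol(D_t)\ge\exp(-\nu/2)\vol(A)\qquad\mbox{for all }t\in I.
\]
By continuity of the volume, $I$ is closed. Thus $I=[0,s]$.
\end{proof}

\subsection{Families of labelled points}

Given an admissible pair and $\nu$, we fix a section $\Theta$ as in Theorem \ref{thm:local}. Let $\bW^\circ\subset\mathrm{M}_{0,\nu}\times X^\nu$ be the dense open set where $\Theta\ne0$.

\begin{proposition}\label{prop:transfer}
Let $\pi:\cC\to U$ be a family of nodal curves of genus zero over a smooth irreducible variety. Let $Z\subset\cC$ be a relative effective Cartier divisor of degree $\nu$, and let $a:Z\to X$ be a morphism. Assume the following.
\begin{enumerate}
\item Every fiber of $Z$ avoids the nodes and has no point of multiplicity greater than two.
\item For some $u\in U$, the curve $\cC_u$ is smooth, $Z_u$ is reduced, and some ordering of $Z_u$ with its labels defines a point of $\bW^\circ$.
\end{enumerate}
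Let $\Nm$ be the norm for $Z\to U$. Then a positive multiple of
\[
	\Nm(a^*\cO_X(1))+\varepsilon\,\pi_*(Z\cdot\omega)
	-\Big(\frac s2-\varepsilon\Big)\pi_*\big(Z\cdot(Z+\omega)\big)
\]
is effective.
\end{proposition}

\begin{proof}
We may pass to a finite normal cover of $U$ and remove subsets of codimension two. So we may assume that $Z$ is a sum of sections $z_1,\dots,z_\nu$. We may also assume that the labelled points define a morphism $\mu:U\to\bW$ with $\mu^*\Theta\ne0$. Let $C_{ij}\subset U$ be the effective divisor where $z_i=z_j$. Then
\[
	\Nm(a^*\cO_X(1))=\mu^*\sum L_j,\qquad
	\pi_*(Z\cdot\omega)=\sum z_j^*\omega,
\]
and $\pi_*(Z\cdot(Z+\omega))=2\sum_{i<j}C_{ij}$. It is therefore enough to prove
\begin{equation}\label{eqn:local}
	\mu^*\psi_i\le z_i^*\omega+\sum_{j\ne i}C_{ij},\qquad
	\mathrm{div}(\mu^*\Theta)\ge ps\sum_{i<j}C_{ij}.
\end{equation}
The first inequality means that the natural identification on the generic fiber extends to a morphism of line bundles.

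Both statements can be checked over the local ring of a prime divisor of $U$. By (1), the pairs of sections that meet are disjoint from one another. If $z_i$ and $z_j$ meet to order $c$, then $c$ blow-ups separate them and twist their cotangent lines by $C_{ij}$. The differential of the stabilization morphism maps $\mu^*\psi_i$ to this twisted line. This proves the first inequality.

The blow-ups create $c$ nodes, each of which separates $\{i,j\}$ from the other points. So the equation of $\delta_{ij}$ pulls back with order at least $c$. Also $a\circ z_i$ and $a\circ z_j$ agree on $C_{ij}$. Hence every function in the ideal of $\bZ_{ij}$ pulls back with order at least $c$. For disjoint pairs, the $\bZ_{ij}$ are defined by disjoint sets of local coordinates. So $\Theta$ lies in the product of the $ps$-th powers of their ideals. This proves the second inequality.
\end{proof}

\section{Elementary modifications and adjoint divisors}\label{sec:modification}

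For the lower bound in Theorem \ref{thm:slope}, we need marked points distributed among the components of a fiber in proportion to the degree. In this section we first remove the tails whose degree is too small for this. Then we construct the points.

\subsection{Contraction of tails of small degree}

\begin{lemma}\label{lem:bogomolov}
Let $(\Sigma,L)$ be a polarized family. Let $E$ be a vector bundle of rank $r$ with $c_1(E)=L$, which is generically globally generated and is balanced on a general fiber. Then
\[
	\ch_2(E)\le\Big(\frac1{2r}+\frac1d\Big)L^2.
\]
\end{lemma}

\begin{proof}
Let $a=\lfloor d/r\rfloor$. The relative Harder--Narasimhan filtration is an exact sequence $0\to E_1\to E\to E_0\to0$ of torsion-free sheaves, where $E_j$ restricts to $\cO(a+j)^{\oplus r_j}$ on a general fiber. We omit $E_1$ if $r_1=0$. Put $P_j=c_1(E_j)$.

We have $\ch_2(E_j)\le P_j^2/2r_j$. Otherwise, by Bogomolov's theorem (\cite[Theorem 7.3.3]{HL10}), there is a subsheaf $G\subset E_j$ such that $c_1(G)/\mathrm{rk}\,G-P_j/r_j$ lies in the positive cone. This class has positive degree on $F$, which contradicts the semistability of $E_j$ on a general fiber.

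By \eqref{eqn:hodge}, $(P_j-\frac{r_j(a+j)}dL)^2\le0$. Therefore
\[
	\ch_2(E)\le\sum_j\Big(\frac{a+j}{d}\,L\cdot P_j-\frac{r_j(a+j)^2}{2d^2}L^2\Big)
	\le\frac{a+1}dL^2-\frac{L\cdot P_0}d-\frac{L^2}{2r}.
\]
The sheaf $E_0$ is generically globally generated, so $L\cdot P_0\ge0$. Since $a/d\le1/r$, the lemma follows.
\end{proof}

We call a node $e$ \emph{small} if $i_e\le k/8$.

\begin{proposition}\label{prop:contract}
Let $(\Sigma,f)$ be a test family such that $f^*\cS$ and $f^*\cQ$ are balanced on a general fiber. Contracting $I_e$ for all small nodes $e$ gives a polarized family $(\Sigma^+,L^+)$, where the push-forward $L^+$ of $L$ is semiample. Its nodes are the remaining nodes of $\Sigma$, with the same $i_e$. Moreover
\[
	\sum_{e\ \mathrm{small}}i_e\le\frac5kL^2,\qquad(L^+)^2\le2L^2.
\]
\end{proposition}

\begin{proof}
Since $d>k$, the sides $I_e$ of two small nodes cannot cover a fiber, so they are nested or disjoint. A minimal one is a $(-1)$-curve. We contract them one at a time. When the turn of $e$ comes, its side is a $(-1)$-curve $C$ on which the current polarization has degree $i_e$. Hence
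\[
	(L^+)^2=L^2+\sum_{e\ \mathrm{small}}i_e^2\le L^2+\frac k8\sum_{e\ \mathrm{small}}i_e.
\]
The base locus of $L^+$ is finite, so $L^+$ is semiample by Zariski's theorem (\cite[Remark 2.1.32]{Laz04}).

Consider one contraction $g:\Sigma_1\to\Sigma_2$ of such a curve $C$. Let $E$ be a bundle on $\Sigma_1$ whose determinant is the current polarization and which is globally generated outside a finite set. Then $E'=(g_*E)^{**}$ has the same properties on $\Sigma_2$. Generation outside a finite set gives $R^1g_*E=0$. Thus $g_*E(C)/g_*E$ has length
\[
	h^0(E(C)|_C)\ge\chi(E(C)|_C)=i_e.
\]
Since $g_*E(C)\subset E'$, we have $\chi(E')\ge\chi(E)+i_e$. On the other hand $c_1(E)\cdot K_{\Sigma_1}=c_1(E')\cdot K_{\Sigma_2}+i_e$. The Riemann--Roch theorem gives
\[
	\ch_2(E')\ge\ch_2(E)+i_e/2.
\]

Apply this successively, starting from $f^*\cS^*$ and from $f^*\cQ$. We have $\ch_2(\cS^*)+\ch_2(\cQ)=0$, and both ranks are at least $k$. Lemma \ref{lem:bogomolov} for the two resulting bundles on $\Sigma^+$ yields
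\[
	\sum_{e\ \mathrm{small}}i_e\le\frac3k(L^+)^2\le\frac3kL^2+\frac38\sum_{e\ \mathrm{small}}i_e.
\]
Both assertions follow.
\end{proof}

\subsection{An adjoint linear system}

We use the following form of the semipositivity theorem (\cite[Section 5]{Vie83}). Let $P$ be a line bundle on $\Sigma$ with $P\sim_\QQ A+\Gamma$. Suppose that $A$ is a semiample $\QQ$-divisor, and that $\Gamma$ has simple normal crossing support and coefficients in $[0,1)$. Then $\pi_*(\omega\otimes P)$ is a nef vector bundle on $B$.

\begin{proposition}\label{prop:adjoint}
Let $(\Sigma,L)$ be a polarized family with $L$ semiample, and let $\nu\ge1$. After a finite base change branched only at smooth fibers, there is a line bundle $N$ of degree $\nu$ on the fibers with the following properties.
\begin{enumerate}
\item $N$ has nonnegative degree on every component of every fiber.
\item $\pi_*N$ is nef.
\item $|N\cdot I_e-\nu i_e/d|\le3$ for every node $e$.
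\item $L\cdot N\le\frac{\nu+1}dL^2+3w$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\theta=(\nu+2)/d$ and $\Gamma_0=\sum_e\{\theta i_e\}I_e$, where braces denote the fractional part. Then $\theta L+\Gamma_0$ has integral degree on $F$ and on every $I_e$, and hence on every component of every fiber. The same is true of $\theta L+\Gamma$, where $\Gamma=\{\Gamma_0\}$. We have
\[
	L\cdot\Gamma\le L\cdot\Gamma_0\le\sum_e i_e\le2w.
\]
Also $|\Gamma\cdot I_e|<1$, since this number is a difference of two coefficients of $\Gamma$.

After a base change of sufficiently divisible degree, $\theta L+\Gamma$ also has integral degree on a section. The N\'eron--Severi lattice is unimodular and is generated by a section and the components of fibers. Since $\mathrm{Pic}^0(\Sigma)$ is divisible, there is a line bundle $P\sim_\QQ\theta L+\Gamma$. Let $N_0=\omega\otimes P$. It has degree $\nu$ on the fibers, and $\pi_*N_0$ is nef. The relative Kawamata--Viehweg theorem gives $R^1\pi_*N_0=0$. By \eqref{eqn:Lomega}, $N_0$ satisfies (4). Moreover
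\begin{equation}\label{eqn:N0}
	|N_0\cdot I_e-\nu i_e/d|=|-1+2i_e/d+\Gamma\cdot I_e|<2.
\end{equation}

Starting from $N_0$, repeatedly subtract a component of a fiber on which the degree is negative. This does not change the direct image. The process stops, because a nonzero local section of $\pi_*N_0$ vanishes to finite order on each component. The resulting bundle $N$ satisfies (1), (2) and (4).

By (1), $R^1\pi_*N=0$. So $\rH^0(\Sigma_b,N)\to\rH^0(\Sigma_b,N_0)$ is an isomorphism for every fiber $\Sigma_b$. Let $I$ and $I'$ be the two sides of a node of $\Sigma_b$. Then the map
\[
	\rH^0(\Sigma_b,N)\to\rH^0(I,N)\oplus\rH^0(I',N_0)
\]
is injective. All the corresponding groups $\rH^1$ vanish, so $\nu+1\le N\cdot I+N_0\cdot I'+2$. That is, $N\cdot I\ge N_0\cdot I-1$. Exchanging the two sides gives $|N\cdot I-N_0\cdot I|\le1$. Together with \eqref{eqn:N0}, this proves (3).
\end{proof}

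\section{The effective cone}\label{sec:proof}

In this section we apply Proposition \ref{prop:transfer} twice. For Theorem \ref{thm:cone}, the marked points form a hyperplane section. For Theorem \ref{thm:slope}, they move in the adjoint system.

\subsection{Labels in a projective space}

\begin{lemma}\label{lem:numerics}
For $X=\PP^{q-1}$, there is an admissible pair with $\frac s2-2\varepsilon\ge\tau_q$.
\end{lemma}

\begin{proof}
Put $r=q-1$. By Lemma \ref{lem:rho}, $\rho(x)\le2x$ for $x\ge0$. For $s=5\varepsilon$, the left side of \eqref{eqn:admissible} is at most
\[
	20\varepsilon\sum_{c=0}^4(5-c)\exp(2+3c/2)<10^5\varepsilon.
\]
So $\varepsilon=2\cdot10^{-6}$ gives an admissible pair with $\frac s2-2\varepsilon=10^{-6}$. This settles the case $\tau_q=10^{-6}$, which includes all $q\le25$.

For $r\ge25$, put $x=\sqrt{2\log r/r}$, $s=1-x$ and $\varepsilon=1/(rx)$. Then
\[
	\rho(s-c\varepsilon)\le\exp\big(-r(x+c\varepsilon)^2\big)\le r^{-2}\exp(-2c).
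\]
The left side of \eqref{eqn:admissible} is therefore at most $38x/r<1$. Also
\[
	\frac12-\Big(\frac s2-2\varepsilon\Big)=x\Big(\frac12+\frac1{\log r}\Big)<2\sqrt{\frac{\log q}q}.
\]
Both inequalities are strict, so we may replace $(\varepsilon,s)$ by a nearby rational pair.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
\textsf{Item (1).} Take $\nu=d$ and the pair of Lemma \ref{lem:numerics}. For $W\in\Gr(q,V)$, the determinant of $W\otimes\cO\to\cQ$ defines a Schubert divisor $D_W$ of class $\sigma_1$. Outside a subset of codimension at least four in $\Gr(k,V)$, the kernel defines a morphism
\[
	a:D_W\dashrightarrow\PP W\cong X,\qquad S\mapsto S\cap W.
\]
The preimage of a hyperplane has class $\sigma_2$. We need two properties of a general map $f:\PP^1\to\Gr(k,V)$ of degree $d$.

First, for general $W$, the points of $f^{-1}(D_W)$ with their labels lie in $\bW^\circ$. It suffices to show that any distinct points $z_j\in\CC$ and any labels $[a_j]\in\PP W$ occur for some $f$. If $v_1,\dots,v_k$ span a complement of $W$, they occur for
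\[
	f(z)=\Big\langle v_1+\sum_{j=1}^d\frac{a_j}{z-z_j},\ v_2,\dots,v_k\Big\rangle.
\]

Second, let $I_f\subset\Gr(q,V)$ be the closed set of $W$ such that the equation of $D_W$ pulls back to a section with a zero of order at least three. Then $I_f$ has codimension at least two. To see this, fix $V'\subset V$ of dimension $q+1$. For general $f$, the map $z\mapsto f(z)\cap V'$ is an immersion of degree $d$ into $\PP V'$, since this is an open and nonempty condition. For $W\subset V'$, the divisor $f^{-1}(D_W)$ is a hyperplane section of this immersed curve. Contact of order three imposes three conditions on the hyperplane at a general point of the curve, and at least two conditions at every point. So $I_f$ meets $\Gr(q,V')$ in codimension at least two. Since every nonzero effective divisor on $\Gr(q,V)$ is ample, $I_f$ contains no divisor.

Let $\bM^\circ$ be a dense open set of maps with these two properties and with $f^*\cS$ balanced. Let $(\Sigma,f)$ be a test family meeting $\bM^\circ$. Choose $W$ general with respect to this family, and put $Z=f^{-1}(D_W)$. By the second property, $Z$ has no triple point on any fiber lying over $\bM^\circ$. By Kleiman's transversality theorem, $Z$ meets each of the finitely many other fibers in $d$ distinct smooth points, and $a$ is defined on all of $Z$.

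Proposition \ref{prop:transfer} now applies with $U=B$. Since $Z\sim L$, it gives
\[
	H_{\sigma_2}\cdot B+\varepsilon(T-H)\cdot B-\Big(\frac s2-\varepsilon\Big)T\cdot B\ge0.
\]
As $H$ and $T$ are nef, we conclude that
\begin{equation}\label{eqn:main}
	H_{\sigma_2}\cdot B\ge\tau_q\,T\cdot B.
\end{equation}
Lemma \ref{lem:BDPP} proves (1).

\textsf{Item (2).} The second inclusion is Theorem \ref{thm:stable}. The divisor $\Dunb$ in the stable range restricts to an effective divisor on $\bM$, because $f^*\cS$ is balanced for general $f\in\bM$. So the first inclusion follows from (1).

\textsf{Item (3).} We have $\sigma_2=\frac12\sigma_1^2+\ch_2(\cS^*)$. By \eqref{eqn:main} and Lemma \ref{lem:bogomolov}, every test family meeting $\bM^\circ$ satisfies
\[
	\tau_q\Big(\frac{d-1}dL^2+w\Big)\le\Big(\frac12+\frac1{2k}+\frac1d\Big)L^2.
\]
Hence $2\tau_qk\,w\le(1+(1-2\tau_q)k+3k/d)L^2$. Apply Lemma \ref{lem:BDPP} again.
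\end{proof}

\subsection{Labels in a Grassmannian}

\begin{proof}[Proof of Theorem \ref{thm:slope}]
The upper bound is Proposition \ref{prop:upper}. The classes $H-H_{\sigma_2}$ and $T-\Dwt$ are nef, so Theorem \ref{thm:cone} gives $\slope(\bM)\ge10^{-6}$. This proves the lower bound for $k<10^7$.

From now on assume that $k\ge10^7$. Put
\[
	h=\lfloor10^{-7}k\rfloor,\qquad\nu=\lfloor d/h\rfloor+1,\qquad
	\varepsilon=0.01h,\qquad s=0.99h,
\]
and let $X=\Gr(h,h+q)$. By Lemma \ref{lem:rho} with $\eta=0.01$, we have $\rho(s)\le\exp(-490h^2)$. The left side of \eqref{eqn:admissible} is at most $198\cdot99\exp(152)\rho(s)<1$. So $(\varepsilon,s)$ is admissible.

\textsf{Step 1.} We define the labels.

For $V'\subset V$ of dimension $h+q$, there is a rational map
\[
	a:\Gr(k,V)\dashrightarrow\Gr(h,V')\cong X,\qquad S\mapsto S\cap V'.
\]
It is defined outside codimension $h+1\ge2$, and $a^*\cO_X(1)=\sigma_1$.

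We claim that for general $f\in\bM$ and general $V'$, a general set of $\nu$ points on the domain, labelled by $a\circ f$, lies in $\bW^\circ$. Choose $h$ general polynomials with values in $V'$, whose degrees are at least $\lfloor d/h\rfloor=\nu-1$ and have sum $d$. They define a map $\PP^1\to X$ of degree $d$. By Lagrange interpolation, its values at $\nu$ given points are general in $X^\nu$. Adding a fixed complement of $V'$ gives a map to $\Gr(k,V)$ with these labels. The condition is open, so the claim follows.

Let $\bM^\circ$ be a dense open set where the claim holds and where $f^*\cS$ and $f^*\cQ$ are balanced. Take a test family meeting $\bM^\circ$, and choose $V'$ general. In Steps 2 and 3, we write $(\Sigma,L)$ for the contracted family of Proposition \ref{prop:contract}, and $w$ and $\delta$ refer to it. The labels define a morphism to $X$ outside a finite subset of $\Sigma$, which pulls back $\cO_X(1)$ to $L$. No small node remains, so $w\ge k\delta/16$. We will prove
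\begin{equation}\label{eqn:large}
	w\le6L^2/h.
\end{equation}
The base change of Proposition \ref{prop:adjoint} multiplies $w$, $\delta$ and $L^2$ by its degree. So we may assume that $N$ exists on $\Sigma$.

\textsf{Step 2.} We let the marked points move in the linear systems of $N$ on the fibers.

Let $\bP=\PP(\pi_*N)\to B$ be the bundle of lines, and let $\zeta=\cO_\bP(1)$. The universal divisor $Z\subset\Sigma\times_B\bP$ has class $N+\zeta$. Let $U\subset\bP$ be the open set over which $Z$ is finite, has no triple point, and avoids the nodes and the points where the label is undefined. The complement of $U$ has codimension two in a general fiber of $\bP\to B$. It is a proper subset of every fiber, because $N$ is globally generated on the fibers of $\Sigma$. So $\bP\setminus U$ has codimension at least two.

Put $\beta=\frac s2-\varepsilon=0.485h$ and $\alpha=\nu/d$. Proposition \ref{prop:transfer} applies over $U$. Its class extends to the class $\kappa d\,\zeta+D$ on $\bP$, where $D$ is pulled back from $B$ and
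\[
	\kappa=1-2\alpha\beta+\frac{2(\beta-\varepsilon)}d,\qquad
	\deg D=L\cdot N-\beta N^2-(\beta-\varepsilon)N\cdot\omega.
\]
A multiple of this class is effective. So $\kappa\ge0$, and for some $p>0$ there is a nonzero map $\Sym^{p\kappa d}(\pi_*N)\to\cO_B(pD)$. Since $\pi_*N$ is nef, $\deg D\ge0$.

\textsf{Step 3.} We estimate $\deg D$.

Write $N=\alpha L+R$, so that $R\cdot F=0$, and put $\lambda=L\cdot R$. By Proposition \ref{prop:adjoint} and \eqref{eqn:hodge},
\[
	\lambda\le L^2/d+3w,\qquad R^2\ge-9\delta,\qquad R\cdot(\omega+2L/d)\ge-3\delta.
\]
Using \eqref{eqn:Lomega}, we obtain
\[
	N^2\ge\alpha^2L^2+2\alpha\lambda-9\delta,\qquad
	N\cdot\omega\ge\alpha(w-L^2/d)-2\lambda/d-3\delta.
\]
Substitute these into $\deg D$. Since $\alpha\ge1/d$,
\[
	0\le\deg D\le\kappa\lambda+\alpha L^2-(\beta-\varepsilon)\alpha w+12\beta\delta.
\]
Now $1/h\le\alpha\le2/h$, so $0\le\kappa\le0.03+h/d\le0.04$. Also $12\beta\delta\le96hw/k\le10^{-5}w$. Therefore
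\[
	0\le0.04\Big(\frac{L^2}d+3w\Big)+\frac2hL^2-0.475w+10^{-5}w
	\le\frac{2.04}hL^2-0.35w.
\]
This proves \eqref{eqn:large}.

Finally we return to the original test family. Adding the contribution of the small nodes from Proposition \ref{prop:contract}, we get
\[
	\Dwt\cdot B\le\Big(\frac5k+\frac{12}h\Big)H\cdot B\le\frac{10^9}k\,H\cdot B.
\]
By Lemma \ref{lem:BDPP}, $\slope(\bM)\ge10^{-9}k$.
\end{proof}

By Theorem \ref{thm:cone}, the ratio $\slope(\bM)/k$ tends to $1$ when $k^2\log q/q\to0$ and $k/d\to0$. We do not know whether the first condition is needed.

\begin{question}
Does $\slope(\bM)/k$ tend to $1$ whenever $q\to\infty$ and $k/d\to0$? In particular, is this so for $k=q$?
\end{question}

\section{Application}\label{sec:application}

Theorem \ref{thm:local} does not refer to the target of the maps, so it also applies to varieties that are not homogeneous. Let $Y$ be a smooth projective variety of dimension at least two, with a fixed projective embedding. Define test families of maps to $Y$ as before, with $L=f^*\cO_Y(1)$. The two \emph{characteristic numbers} of such a family are $H\cdot B=L^2$ and $T\cdot B=L\cdot(L+\omega)$. They count the members that meet a general codimension two linear space, and the members that are tangent to a general hyperplane.

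\begin{theorem}\label{thm:target}
For every integer $\gamma\ge1$, there is a constant $C_\gamma$ with the following property. Let $5\le\nu\le d\le\gamma\nu$. Let $\bN$ be an irreducible component of $\Mbar_{0,0}(Y,d)$ whose general point is a map $f:\PP^1\to Y$ with $\rH^1(f^*T_Y(-\nu))=0$. Then there is a dense open set $\bN^\circ\subset\bN$ such that every test family meeting $\bN^\circ$ satisfies
\[
	T\cdot B\le C_\gamma\,H\cdot B.
\]
The constant depends neither on $Y$ nor on $d$.
\end{theorem}

\begin{proof}
Take $X=\PP^1$ and $s=(2+8\gamma)\varepsilon$. Since $\rho(x)\le2x$ for $x\ge0$, this pair is admissible for some $\varepsilon$ depending only on $\gamma$. For general linear forms $x_0,x_1,x_2$, we mark the points of the curve where $x_0=0$ and label them by $(x_1:x_2)$.

The vanishing of $\rH^1$ says that the map $(f,z_1,\dots,z_\nu)\mapsto(z_j,f(z_j))_j$ is smooth whenever the $z_j$ are distinct. It remains smooth after restriction over the locus where $x_0(f(z_j))=0$ for all $j$. The function $(x_1:x_2)$ is nonconstant on the hyperplane section. So for general $f$, every choice of $\nu$ of the $d$ labelled points lies in $\bW^\circ$.

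A general $f$ is also an immersion, because it is very free and $\dim Y\ge2$ (\cite[II.3.14]{Kol96}). As in the proof of Theorem \ref{thm:cone}, the hyperplanes having contact of order three with $f$ then have codimension at least two. Let $\bN^\circ$ be a dense open set where these properties hold and which meets no other component.

Take a test family meeting $\bN^\circ$, and choose the $x_i$ general for it. The divisor $Z=\{x_0=0\}$ satisfies condition (1) of Proposition \ref{prop:transfer}, and the labels are defined on all of $Z$. After a base change, $Z$ is a sum of $d$ sections. Apply the proposition to each sum of $\nu$ of these sections, and average. Each section is chosen with probability $\frac\nu d$, and each pair with probability $\frac{\nu(\nu-1)}{d(d-1)}$. Hence
\[
	H\cdot B+\varepsilon(T-H)\cdot B
	\ge\Big(\frac s2-\varepsilon\Big)\frac{\nu-1}{d-1}\,T\cdot B\ge2\varepsilon\,T\cdot B.
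\]
So we may take $C_\gamma=1/\varepsilon$.
\end{proof}

Every rationally connected $Y$ has such components in arbitrarily large degree with $\gamma$ fixed. For example, take the components containing the multiple covers of one very free curve.

\end{document}
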